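# Limits of the Classical-Noise Approximation for a Driven Quantum Brownian Oscillator: Exact Harmonic Threshold and Negative Probabilities in Generic Anharmonic Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Models of damped nanomechanical motion often replace the quantum bath fluctuations by classical noise or by a truncated Matsubara series. For a harmonic mode with classical noise, the long-time state is physical exactly when $k_BT\ge\hbar\omega_0/2$. We extend this criterion to finite times and general memory kernels, and then prove that no temperature criterion survives arbitrarily weak anharmonicity. For a relaxing harmonic mode, a finite temperature ensures complete positivity at all times if and only if the friction spectrum has a finite second moment. For a Drude kernel at high temperature, complete positivity fails on a single initial interval, whose length is asymptotically $(5/12)\,\omega_c(\hbar/k_BT)^2$. When a Baire-generic smooth or entire periodic potential is added to the trap, the position probability density takes negative values at every positive time, at every temperature, and for every initial state with Gaussian tails. This holds for all multi-exponential kernels, all finite Matsubara truncations, and the Caldeira–Leggett master equation. An arbitrarily weak corrugation also makes the long-time state unphysical at any prescribed temperature.

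## I. Introduction

The flexural mode of a suspended nanotube is commonly modeled as a driven oscillator coupled linearly to a thermal bath. At high temperature, calculations are simplified by keeping the friction kernel and approximating the noise spectrum. The approximation no longer comes from a unitary evolution of a physical state, so positivity of the density operator has to be checked.

For a harmonic potential the reduced dynamics is exactly solvable [1–3], and its positivity has been studied extensively. The Caldeira–Leggett equation [4] can violate positivity at short times [5,6], and Tameshtit showed that a Drude cutoff does not remove the violation [7]. Homa, Bernád, and Lisztes found the Caldeira–Leggett equation reliable at high temperature and long times, while noting that further violations beyond short times might exist [8]. Recent work examines Gaussian semigroups that are not of Lindblad form [9].

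Silio and Staii recently expressed the driven harmonic propagator through the response poles of Drude and multi-exponential kernels [10]. They obtained the consistency criterion $k_BT\ge\hbar\omega_0/2$ from the asymptotic covariance. They left open both the physicality of the finite-time map and the extension to nonlinear motion.

The present work addresses both questions. Theorem 1 gives the exact finite-time threshold for a harmonic mode and identifies the kernels for which an all-time threshold exists. Theorem 2, the main result, shows that for a generic anharmonic potential the violation is not a transient and does not require a special initial state. Theorem 3 shows that the asymptotic criterion is itself unstable under arbitrarily small perturbations.

Several ingredients are established. The expansion in Weyl operators and its estimate by trees follow Maassen [11] and Maassen and Botvich [12]. It is also well known that classical noise gives negative upward golden-rule rates when $\hbar\omega>2k_BT$, and negative populations have been seen numerically at low temperature [13]. The new step is to isolate such a rate in an observable, with control to all orders in the bath coupling and in the background potential.

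## II. Driven Oscillator with an Approximate Noise Spectrum

### A. Langevin Equation and Finite-Pole Models

We set $m=\hbar=1$, restoring $\hbar$ in Section III. For a factorized preparation, the Langevin equation is

$$
\ddot q+\int_0^t\mu(t-s)\dot q(s)\,ds+\omega_0^2q+U'(q)=F(t)+F_B(t)-\mu(t)q(0). \tag{1}
$$

Here $\omega_0>0$ and the drive $F$ is smooth. The anharmonic potential is real and periodic,

$$
U(q)=\sum_{k\in\mathbb Z}u_ke^{ikq},\qquad \|U\|=\sum_k|u_k|<\infty .
$$

Its period fixes the unit of length and may be arbitrarily large in physical units.

The harmonic Green function $G$ has Laplace transform $\widehat G(\lambda)=[\lambda^2+\lambda\widehat\mu(\lambda)+\omega_0^2]^{-1}$. We extend $G$ to negative times as an **odd** function. The friction spectrum is $J(\omega)=\operatorname{Re}\widehat\mu(i\omega)$, and the symmetrized force correlation is $\pi^{-1}\int_0^\infty N(\omega)\cos\omega\tau\,d\omega$.

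The exact noise spectrum is $N_Q=J\omega\coth(\omega/2k_BT)$. Its Matsubara truncations are

$$
N_L(\omega)=2k_BT\,J(\omega)\Big[1+2\sum_{n=1}^{L}\frac{\omega^2}{\omega^2+\nu_n^2}\Big],\qquad \nu_n=2\pi nk_BT, \tag{2}
$$

and $L=0$ gives classical noise.

We call $(\mu,N)$ a *finite-pole model* if two conditions hold:

1. $\widehat\mu$ is a real rational function, bounded on $\operatorname{Re}\lambda\ge0$, with $J>0$.
2. $N\ge0$ is a nonzero even rational function, and $N/J$ is bounded.

For such a model,

$$
J(\omega)\sim\alpha\,\omega^{2-j}\quad(\omega\to\infty),\qquad \alpha>0,\quad j\in\{2,4,6,\dots\}. \tag{3}
$$

The kernels $\mu=\sum_a\kappa_ae^{-\gamma_at}$ of Ref. [10], with $\kappa_a,\gamma_a>0$, give finite-pole models for every $T>0$ and every $L$. They have $j=4$ and $\alpha=\sum_a\kappa_a\gamma_a$. The Drude kernel is the single-term case with $\gamma_1=\omega_c$.

Constant $\widehat\mu=\gamma$ with $L=0$ has $j=2$ and $\alpha=\gamma$. It gives the Caldeira–Leggett equation after a unitary shear of the initial state, which accounts for the last term in Eq. (1) and affects none of our hypotheses.

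### B. Wigner Propagator for an Anharmonic Potential

Let $W_0$ be an integrable initial Wigner function, and define

$$
x(s)=\dot G(s)q_0+G(s)p_0+\int_0^sG(s-u)F(u)\,du+X(s),\qquad X(s)=\int_0^sG(s-u)F_B(u)\,du .
$$

In this formula $F_B$ is a classical Gaussian force with spectrum $N$. The symbol $\mathbb E$ denotes its average together with integration against the signed weight $W_0(q_0,p_0)$.

We use the interaction picture of the driven harmonic system and its bath, in which $[q(s),q(s')]=-iG(s-s')$. The Weyl relations give

$$
\big\langle e^{ik_1q(s_1)}\cdots e^{ik_nq(s_n)}\big\rangle
=e^{\frac i2\sum_{a<b}k_ak_bG(s_a-s_b)}\;\mathbb E\,e^{i\sum_ak_ax(s_a)}. \tag{4}
$$

Expand the evolution operator and its adjoint in Dyson series. Each insertion of $U$ is a *vertex* $(s_a,k_a,\sigma_a)$, with $\sigma_a=+1$ on the ket side and $\sigma_a=-1$ on the bra side. Fourier decomposition of a phase space observable $\varphi$ then gives

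$$
\langle\varphi\rangle_t=\sum_{n\ge0}\frac1{n!}\sum_{\{k_a,\sigma_a\}}\prod_{a=1}^n(-i\sigma_au_{k_a})\int_{[0,t]^n}\mathcal T\,d^ns, \tag{5}
$$

where

$$
\begin{aligned}
\mathcal T&=e^{i\vartheta}\,\mathbb E\Big[e^{i\sum_ak_ax(s_a)}\varphi\big(x(t)+d,\ \dot x(t)+\partial_td\big)\Big],\\
\vartheta&=\frac12\sum_{s_a<s_b}\sigma_ak_ak_bG(s_b-s_a),\qquad
d=\frac12\sum_a\sigma_ak_aG(t-s_a).
\end{aligned} \tag{6}
$$

With $N=N_Q$ this is the exact dynamics. Approximating the noise kernel in the influence functional changes only the law of $X$, so Eq. (5) also defines the finite-pole dynamics. For the Caldeira–Leggett equation it is the Duhamel series in the potential term.

Since $\vartheta$ and $d$ are real, the term of order $n$ is at most

$$
\|\varphi\|_\infty\|W_0\|_1\frac{(2t\|U\|)^n}{n!}. \tag{7}
$$

For $t>0$ the vector $(X(t),\dot X(t))$ has a density. Equation (5) therefore defines an integrable Wigner function $W_t$ for every strength of $U$, and $W_t$ depends continuously on $U$ in $L^1$. The term $n=0$ is the Gaussian propagator of Refs. [2,3,10].

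## III. Finite-Time Consistency Criterion for the Harmonic Mode

In this section $U=0$ and the noise is classical. We allow any kernel $\mu(t)=\frac2\pi\int_0^\infty J(\omega)\cos\omega t\,d\omega$ with $J\ge0$ and $0<\int J<\infty$.

Covariances evolve as $V=MV_0M^{\mathsf T}+k_BT\,S$, where

$$
M=\begin{pmatrix}\dot G&G\\ \ddot G&\dot G\end{pmatrix}.
$$

The matrix $S$ is the Gram matrix of $(G,\dot G)$ for the form $\int_0^t\!\int_0^tf(u)\mu(|u-v|)h(v)\,du\,dv$. It is positive definite for $t>0$, because the Fourier transform of a nonzero compactly supported function has only isolated zeros.

Let $\chi(t)=1-\omega_0^2\int_0^tG$. The Green equation and its integral give the convolutions

$$
\mu*\dot G=-\ddot G-\omega_0^2G,\qquad \mu*G=\chi-\dot G .
$$

We also have $\dot S_{qq}=2S_{qp}=2G\,(\mu*G)$ and $\dot S_{pp}=2\dot G\,(\mu*\dot G)$. Integration gives expressions familiar from classical Langevin theory [14],

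$$
S_{qq}=\frac{1-\chi^2}{\omega_0^2}-G^2,\qquad S_{qp}=G(\chi-\dot G),\qquad S_{pp}=1-\dot G^2-\omega_0^2G^2. \tag{8}
$$

A one-mode Gaussian map with noise matrix $\Sigma\ge0$ is completely positive if and only if $\det\Sigma\ge\hbar^2(1-\det M)^2/4$ [15]. The exact criterion at time $t$ is therefore

$$
k_BT\ge\frac\hbar2\Theta(t),\qquad
\Theta(t)=\frac{|1-\det M|}{\sqrt{\det S}}
=\frac{\omega_0\,|1-\dot G^2+G\ddot G|}{\sqrt{(1-\chi\dot G-\omega_0^2G^2)^2-(\chi-\dot G)^2}}. \tag{9}
$$

We say that the oscillator *relaxes* if $G,\dot G,\ddot G,\chi\to0$. This holds for every multi-exponential kernel (Appendix C). In that case $\Theta(\infty)=\omega_0$, which recovers the criterion of Ref. [10]. The short-time behavior is controlled instead by

$$
\omega_B^2=\frac{\int_0^\infty\omega^2J\,d\omega}{\int_0^\infty J\,d\omega}.
$$

**Theorem 1.** *Suppose that the oscillator relaxes.*

*(a) If $\omega_B<\infty$, then $\Theta(0^+)=\omega_B$ and $\Theta$ is bounded. The map is completely positive at all times exactly when $k_BT\ge\frac\hbar2\sup_t\Theta(t)$. This threshold is at least $\frac\hbar2\max(\omega_0,\omega_B)$.*

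*(b) If $\omega_B=\infty$, then at every temperature there are arbitrarily short times at which the image of some pure Gaussian state violates the uncertainty relation.*

*(c) For a multi-exponential kernel and all sufficiently large $T$, complete positivity fails exactly on an interval $(0,t_*)$, where*

$$
t_*=\frac5{12}\,\bar\gamma\Big(\frac{\hbar}{k_BT}\Big)^2\big[1+O(T^{-2})\big],\qquad \bar\gamma=\frac{\sum_a\kappa_a\gamma_a}{\sum_a\kappa_a}. \tag{10}
$$

Appendix A gives the proof. The Drude case of part (b) is due to Tameshtit [7].

As an example, an exponential cutoff $J\propto e^{-\omega/\omega_c}$ has $\omega_B=\sqrt2\,\omega_c$. At $\omega_c=10\omega_0$, consistency at all times then requires more than fourteen times the asymptotic threshold temperature.

## IV. Negative Probabilities in Anharmonic Potentials

### A. Response to a Short-Wavelength Corrugation

We say that a state has *Gaussian tails* if $\int|W_0|e^{a(q^2+p^2)}dq\,dp<\infty$ for some $a>0$. Gaussian states, number states, and finite superpositions of Gaussian packets all qualify.

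A corrugation $\epsilon\cos kq$ can transfer momentum $\pm k$, with the bath supplying the recoil energy

$$
E=k^2/2 .
$$

A particle kicked at time $s$ is later found near $q=\pm kG(t-s)$. To detect these particles, fix $t>0$ and choose an even function $\phi\in C_c^\infty(\mathbb R)$ such that

$$
\phi\ge0,\qquad \int_0^t\phi(G(u))\,du>0,\qquad \operatorname{supp}\phi\cap Z=\emptyset,\quad Z=\{0,\pm\tfrac12G(t),\pm G(t)\}. \tag{11}
$$

Such a function exists because $G([0,t])$ contains an interval. Avoiding $Z$ removes the unscattered particles and the contributions from the two ends of the time interval.

**Proposition.** *Fix a finite-pole model, a smooth drive, a state with Gaussian tails, $t>0$, $B>0$, and $\phi$ as in Eq. (11). Let*

$$
U=U_0+\epsilon\cos kq+U_1,\qquad k\in\mathbb N,\quad 0<\epsilon\le1,\quad\|U_1\|\le\epsilon^3,
$$

*where $U_0$ is a trigonometric polynomial of degree at most $K$, with $K\ge1$ and $\|U_0\|\le B$. Then*

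$$
\begin{aligned}
\langle\phi(q/k)\rangle_t={}&-\frac{\alpha\epsilon^2}{E^{j}}\Big[\int_0^t\phi(G(u))\,du+O\Big(\frac{K^{6j}}k\Big)\Big]\\
&+O\Big(\epsilon^3+e^{-ck^2}+\sum_{n>ck/K}\frac{(2tB)^n}{n!}\Big).
\end{aligned} \tag{12}
$$

*The constant $c>0$ and the implied constants depend only on the fixed data.*

Appendix B gives the proof. The leading term is negative although the observable is nonnegative. It does not depend on the temperature, the initial state, the drive, or the background $U_0$.

The sign has a simple interpretation. The golden-rule rate for absorbing energy $E$ is proportional to $N(E)-EJ(E)$. When $N/J$ is bounded, this difference is negative at large $E$.

### B. Generic Potentials

For integers $k\ge16$, put $\epsilon_k=(\ln k)^{-k}$. Let $\mathcal O_k$ be the set of potentials for which

$$
\|U-U_0-\epsilon_k\cos kq\|<\epsilon_k^3
$$

for some real trigonometric polynomial $U_0$ of degree at most $\ln\ln k$. Let $\mathcal G$ be the set of potentials that belong to infinitely many $\mathcal O_k$.

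An explicit member of $\mathcal G$ is the entire function

$$
U(q)=\sum_{n\ge1}\frac{\cos k_nq}{(\ln k_n)^{k_n}},\qquad k_1\ge16,\quad \ln\ln k_{n+1}\ge k_n. \tag{13}
$$

Adding any real trigonometric polynomial gives another member.

**Theorem 2.** *The set $\mathcal G$ defines a dense $G_\delta$ subset of the real periodic $C^r$ functions for each $1\le r\le\infty$, and of the real periodic entire functions with locally uniform convergence on $\mathbb C$.*

*Let $U\in\mathcal G$. For every finite-pole model, every smooth drive, every initial state with Gaussian tails, and every $t>0$, the position density $\int W_t(q,p)\,dp$ is negative on sets of positive measure at arbitrarily large $|q|$.*

*Proof.* Each of the listed spaces is completely metrizable, and $\|\cdot\|$ is continuous on it. Hence $\mathcal O_k$ is open. Trigonometric polynomials are dense and $\epsilon_k\cos kq\to0$ in each space, so $\bigcup_{k\ge n}\mathcal O_k$ is dense for every $n$. Baire's theorem gives the first statement.

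Now let $U\in\mathcal G$, and let $k\to\infty$ through values with $U\in\mathcal O_k$. Apply Eq. (12) with $\epsilon=\epsilon_k$, $K=\ln\ln k$, and $B=\|U\|+2$. Then $K^{6j}/k\to0$. By Stirling's formula, the sum in Eq. (12) is at most

$$
\exp\Big[-(c+o(1))\frac{k\ln k}{\ln\ln k}\Big].
$$

Both this bound and $e^{-ck^2}$ are eventually smaller than $\epsilon_k^3=e^{-3k\ln\ln k}$, and $\epsilon_k^3=o(\epsilon_k^2E^{-j})$. Thus $\langle\phi(q/k)\rangle_t<0$ for all large $k$ in the sequence. The support of $\phi(q/k)$ moves to infinity because $0\notin\operatorname{supp}\phi$. ∎

A single set $\mathcal G$ works for all temperatures, couplings, truncation orders, and times. If the model, drive, state, and time are fixed, continuity of $W_t$ in $U$ shows further that the potentials with nonnegative position density form a closed, nowhere dense set.

## V. Instability of the Long-Time Criterion

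The constants in Eq. (12) depend on $t$, so the limit $t\to\infty$ requires a separate estimate, given in Appendix C.

**Theorem 3.** *Fix a finite-pole model, set $F=0$, and let $U=\epsilon\cos kq$ with $\epsilon=k^{-P}$ and $P>2j+6$. For all sufficiently large $k$ and every $\phi\in C_c^\infty(\mathbb R)$, the limit $\langle\phi(q/k)\rangle_\infty$ exists and is the same for all integrable initial Wigner functions. If $\phi$ is even and $0\notin\operatorname{supp}\phi$, then*

$$
\langle\phi(q/k)\rangle_\infty=-\frac{\alpha\epsilon^2}{E^{j}}\Big[\int_0^\infty\phi(G(u))\,du+o(1)\Big],\qquad k\to\infty. \tag{14}
$$

Choosing $\phi\ge0$ with a positive integral shows that the long-time position distribution is not positive. Since $P$ can be arbitrarily large, the perturbation can be made as small as desired in any $C^r$ norm. Thus, however far $k_BT$ exceeds $\hbar\omega_0/2$, there are potentials arbitrarily close to the harmonic one whose long-time state is unphysical.

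## VI. Discussion

A harmonic mode at time $t$ depends on the bath through only two variables, $X(t)$ and $\dot X(t)$. Their uncertainty relation produces the single frequency $\Theta(t)$. An anharmonic mode can exchange arbitrarily large energies with the bath, so it samples frequencies at which classical noise is too weak to accompany the friction.

The boundedness of $N/J$ is the relevant hypothesis. For a Drude kernel, suppose that each omitted fraction in Eq. (2) is replaced by its upper bound $\omega^2/\nu_n^2$. The resulting rational spectrum is at least $N_Q$, and the excess can be represented by an independent classical Gaussian force. The evolution is then an average of exact quantum evolutions, so it is completely positive for every potential. Corrections of this type appear in Refs. [5,16,17].

An unbounded even rational function $N/J$ without real poles grows at least as $\omega^2$. Theorem 2 shows that this growth is necessary: retaining more Matsubara terms cannot substitute for it.

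The results have two limitations. First, they concern exact positivity. The negative weight can be extremely small, as it is for Eq. (13), and classical noise may still give accurate low-order moments. Second, genericity does not decide the behavior of a particular potential outside $\mathcal G$. The pure Duffing oscillator remains open.

## VII. Conclusions

The condition $k_BT\ge\hbar\omega_0/2$ is the long-time value of the exact harmonic criterion in Eq. (9). An all-time harmonic threshold exists precisely when the friction spectrum has a finite second moment. For generic smooth periodic perturbations, no threshold exists in any finite-pole model: the position density is negative somewhere at every positive time and every temperature. Positivity of the long-time state can also be destroyed by an arbitrarily weak corrugation.

## Appendix A: Short-Time Behavior of the Harmonic Threshold

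Write $\Delta=1-\det M$, $\mu_0=\mu(0)$, and $\Omega^2=\omega_0^2+\mu_0$. Define

$$
r(t)=\ddot G+\Omega^2G=\int_0^t[\mu_0-\mu(u)]\dot G(t-u)\,du,\qquad R(t)=\int_0^t\dot G\,r .
$$

Since $\dot G^2+\Omega^2G^2=1+2R$, we have for small $t>0$

$$
\Delta=Gr-2R=\frac{G^3}{\dot G}\,\dot\psi,\qquad\psi=\frac R{G^2}. \tag{A1}
$$

To estimate $\det S$, use the basis

$$
f_1(u)=\dot G(u),\qquad f_2(u)=G(u)-\dot G(u)\,\frac{\int_0^tG}{G(t)}\qquad(0\le u\le t).
$$

Its Gram matrix $(S_{ab})$ has the same determinant as $S$. We have $f_1=1+O(t^2)$, $f_2=u-t/2+O(t^3)$, and $\int_0^tf_2=0$. The Fourier transforms therefore satisfy

$$
|\tilde f_1|\le Ct,\qquad|\tilde f_2|\le Ct^2\min(1,\omega t),\qquad S_{ab}=\frac2\pi\int_0^\infty J\operatorname{Re}\big(\tilde f_a\tilde f_b^{\,*}\big)\,d\omega. \tag{A2}
$$

*Part (a).* Pointwise, $\tilde f_1/t\to1$ and $\tilde f_2/t^3\to i\omega/12$. Dominated convergence gives $\det S\sim\mu_0^2\omega_B^2t^8/144$. Also $r\sim\mu_0\omega_B^2t^3/6$, so $\Delta\sim\mu_0\omega_B^2t^4/12$. Hence $\Theta(0^+)=\omega_B$. The function $\Theta$ is continuous and has finite limits at both ends of $(0,\infty)$, so it is bounded.

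*Part (b).* Let $I(t)=\int_0^\infty J\min(1,\omega^2t^2)\,d\omega$. Since $\mu_0-\mu\ge0$ and $\dot G\to1$,

$$
\psi(t)\sim\frac1\pi\int_0^\infty J(\omega)\Big[1-\frac{\sin^2(\omega t/2)}{(\omega t/2)^2}\Big]d\omega .
$$

Thus $\psi$ lies between positive multiples of $I$, and $\psi(0^+)=0$. Equation (A2) gives $\det S\le Ct^6\psi$.

Suppose that $\Delta\le C\sqrt{\det S}$ for all small $t$. Then Eq. (A1) gives $\dot\psi\le C'\sqrt\psi$, so $I=O(t^2)$. Monotone convergence forces $\omega_B<\infty$.

Consequently, if $\omega_B=\infty$, there are arbitrarily small times at which $k_BT\sqrt{\det S}<\hbar\Delta/2$ and $0<\Delta<1$. At such a time, choose the pure Gaussian covariance determined by

$$
MV_0M^{\mathsf T}=\frac\hbar2\,(1-\Delta)\,\frac S{\sqrt{\det S}} .
$$

Then $\sqrt{\det V}=\frac\hbar2(1-\Delta)+k_BT\sqrt{\det S}<\hbar/2$.

*Part (c).* Here $\mu(u)=\mu_0[1-\bar\gamma u+O(u^2)]$, so $\Delta=\mu_0\bar\gamma t^3/6+O(t^4)$. Use the zero mean of $f_2$ and the identity

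$$
-\int_0^t\!\!\int_0^t(u-\tfrac t2)(v-\tfrac t2)|u-v|\,du\,dv=\frac{t^5}{60}.
$$

They give $S_{11}=\mu_0t^2+O(t^3)$, $S_{12}=O(t^4)$, and $S_{22}=\mu_0\bar\gamma t^5/60+O(t^6)$. Therefore

$$
\Theta(t)^2=\frac{5\bar\gamma}{3t}\,[1+O(t)] .
$$

The function $t\Theta^2$ is analytic at zero, so $\Theta$ is strictly decreasing on some interval $(0,t_0)$. It is bounded on $[t_0,\infty)$. For large $T$, the equation $\Theta=2k_BT/\hbar$ thus has exactly one solution, given by Eq. (10). ∎

## Appendix B: Derivation of the Negative Weight

Below, $C$ and $c$ are positive constants that depend only on the fixed data, and $\|\cdot\|_2$ is the root-mean-square norm over the noise.

### 1. Regularity of the response and the noise

At large $\lambda$ we have $\widehat G(\lambda)=\sum_lG^{(l)}(0^+)\lambda^{-l-1}$, while

$$
\operatorname{Im}\widehat G(-i\omega)=\omega J(\omega)|\widehat G(-i\omega)|^2\sim\alpha\omega^{-j-1}.
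$$

Comparing coefficients gives $G^{(l)}(0^+)=0$ for even $l<j$, and $G^{(j)}(0^+)=i^j\alpha$. Write $[f]_b=f(b^+)-f(b^-)$. The odd extension of $G$ is therefore piecewise smooth, with

$$
G\in C^{j-1},\qquad[G^{(j)}]_0=2i^j\alpha. \tag{B1}
$$

The covariance $\Gamma(s,s')=\mathbb E\,X(s)X(s')$ has one more derivative:

$$
\Gamma\in C^j([0,t]^2). \tag{B2}
$$

To prove this, note that rationality makes $\Gamma$ an exponential polynomial on each triangle $s\le s'$ and $s\ge s'$. Since $N=O(\omega^{2-j})$ and $G(0)=0$, the process $X$ has $j/2$ continuous mean-square derivatives. Hence $\partial_s^a\partial_{s'}^b\Gamma$ is continuous for $a,b\le j/2$.

Suppose that the two exponential polynomials differ by $(s-s')^lh(s,s')$ with $l\le j$. Applying such a derivative with $a+b=l$ shows that $h$ vanishes on the diagonal. By induction the difference is divisible by $(s-s')^{j+1}$, which proves Eq. (B2).

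Next define

$$
Y(s)=X(s)-\frac{\Gamma(s,t)}{\Gamma(t,t)}X(t),
$$

which is independent of $X(t)$. For $s$ in a fixed compact subset of $(0,t)$ and all $s'\in[0,t]$,

$$
\|Y(s)\|_2\ge c,\qquad\|Y(s)+Y(s')\|_2\ge c,\qquad\|Y(s)-Y(s')\|_2\ge c|s-s'|. \tag{B3}
$$

Indeed, $N>0$ almost everywhere, so $\int fF_B$ has positive variance for every nonzero $f\in L^2$. For distinct $s\in(0,t]$, the kernels $G(s-\cdot)1_{[0,s]}$ have supports with distinct right endpoints and are linearly independent. The same holds for the kernels of $\dot X(s)$ and $X(t)$ when $0<s<t$. Thus $Y(s)$, $\dot Y(s)$, and $Y(s)\pm Y(s')$ for $s'\ne s$ are nonzero. Compactness gives Eq. (B3).

### 2. Reduction to one pair of vertices

Insert $U=U_0+\epsilon\cos kq+U_1$ in Eq. (5). Call vertices from $U_0$ *slow* and vertices from the cosine *fast*. By the estimate leading to Eq. (7), the terms with a vertex from $U_1$ or with at least three fast vertices sum to $O(\epsilon^3)$.

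From now on $n$ counts slow vertices, and $Q=1+nK$. Averaging over $Y$ gives

$$
\mathcal T=e^{i\vartheta-v/2}\mathcal B,\qquad v=\Big\|\sum_ak_aY(s_a)\Big\|_2^2,\qquad
\mathcal B=\mathbb E\Big[e^{i\sum_ak_a(x-Y)(s_a)}\phi\Big(\frac{x(t)+d}k\Big)\Big]. \tag{B4}
$$

The function $x-Y$ is smooth on $[0,t]$. Each of its derivatives is bounded by $C(1+|q_0|+|p_0|+|X(t)|)$.

Let $\rho$ be the distance from $\operatorname{supp}\phi$ to $Z$. Choose $0<\delta<t/2$ with $\delta\max_{[0,t]}|\dot G|\le\rho/4$, and call a time *inner* if it lies in $[\delta,t-\delta]$.

Terms with $nK>ck$ are bounded by a multiple of the sum in Eq. (12). For $nK\le ck$, with $c$ small enough, there are two ways to obtain $|\mathcal T|\le Ce^{-ck^2}$.

- **Support bound.** Suppose that the fast contribution to $d/k$ lies within $\rho/4$ of $Z$. The slow contribution is at most $CnK/k\le\rho/4$. Then $\phi\neq0$ requires $|x(t)|\ge\rho k/2$, and the Gaussian tails give the estimate.
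- **Variance bound.** Suppose that the fast contribution to $\sum_ak_aY(s_a)$ has norm at least a fixed multiple of $k$. The slow contribution has norm at most $CnK$, so $v\ge ck^2$.

If no fast vertex is inner, the support bound applies. If a fast vertex is inner, Eq. (B3) gives the variance bound unless a second fast vertex, of opposite wave number, lies within $\delta/2$ of it. If these two vertices have the same $\sigma$, their contribution to $d/k$ is at most $\rho/4$ in modulus, and the support bound applies again.

The only terms left contain the pair

$$
(s,-k,-1),\quad(s',k,+1),\qquad s\in[\delta/2,\,t-\delta/2], \tag{B5}
$$

or the corresponding pair with $k\to-k$. Each pair has weight $\epsilon^2/4$. We retain these terms for all $s'\in[0,t]$ and all $n$, which changes the result only by errors already counted.

### 3. Integration by parts

Fix $s$ and put $\tau=s'-s$. Suppose that $n_1$ slow ket vertices precede $s'$ and $n_2$ follow it. Write their times as $s'w_a$ and $s'+(t-s')w_a$, respectively, with $0<w_a<1$. We vary $s'$ with the $w_a$ and all bra times fixed.

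The order of the vertices on each side is now independent of $s'$, so pairs on the same side contribute smooth functions to $\vartheta$ and $v$. A ket vertex $a$ and a bra vertex $b$ contribute $\frac12k_ak_bG(s_b-s_a)$ to $\vartheta$ in either time order, because $G$ is odd. In particular, the fast pair contributes $EG(\tau)$.

The integral to be evaluated is $\int_0^te^{iE\tau}A(s')\,ds'$, where

$$
A=\Big(\frac{s'}t\Big)^{n_1}\Big(1-\frac{s'}t\Big)^{n_2}e^{\Psi}\mathcal B,\qquad\Psi=i\vartheta-iE\tau-\frac v2 .
$$

The remaining sums and integrals over slow vertices have total absolute weight at most $(3tB)^n/n!$.

By Eqs. (B1) and (B2), $A$ is $C^{j-1}$. It is smooth except where a ket vertex crosses a bra vertex, which happens at most $Q^2$ times. Write $\Psi=\Psi_0+\Psi_1$, where

$$
\Psi_0=iE[G(\tau)-\tau]-E\|Y(s')-Y(s)\|_2^2 .
$$

Every term of $\Psi_1$ contains a slow wave number, so its piecewise derivatives are $O(kQ^2)$. Also $|\Psi_0'|\le Ck^2|\tau|$, and Eq. (B3) gives

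$$
k|\tau|\le C(\sqrt v+Q). \tag{B6}
$$

It follows that

$$
|\Psi'|\le CkQ^2(1+\sqrt v),\qquad|\Psi^{(l)}|\le Ck^2Q^2\quad(l\ge2).
$$

The $l$th derivatives of $\mathcal B$ and of the polynomial prefactor are $O((kQ)^l)$. The factor $e^{-v/2}$ absorbs powers of $\sqrt v$, so the product and chain rules give, for $l\le2j+1$,

$$
|A^{(l)}|\le C(kQ^2)^le^{-v/4}. \tag{B7}
$$

A term of $A^{(l)}$ can jump at a crossing only if it contains some $\Psi^{(l')}$ with $l'\ge j$. That factor uses at least $j$ derivatives but is only $O(k^2Q^2)$. Hence

$$
\big|[A^{(l)}]_b\big|\le Ck^{l-j+2}Q^{2l}\qquad(l\ge j). \tag{B8}
$$

Extend $A$ by zero outside $[0,t]$, and integrate by parts on each smooth piece:

$$
\int_0^te^{iE\tau}A\,ds'=\sum_{l=0}^{2j}\Big(\frac iE\Big)^{l+1}\sum_be^{iE(b-s)}[A^{(l)}]_b+\Big(\frac iE\Big)^{2j+1}\int_0^te^{iE\tau}A^{(2j+1)}ds'. \tag{B9}
$$

Here $b$ runs over the crossings and the two endpoints. Each of the following contributions is $O(Q^{6j}k^{-2j-1})$:

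- The last integral, by Eq. (B7).
- The endpoint terms. There $|\tau|\ge\delta/2$, so Eq. (B6) gives $e^{-v/4}\le C(Q/k)^{2j}$.
- The crossing terms with $l>j$, by Eq. (B8).
- The terms with $l=j$ at crossings that involve a slow vertex. There $[A^{(j)}]=A[\Psi_1^{(j)}]=O(kQ^2)$.

Crossing terms with $l<j$ vanish. For almost every slow configuration, only the fast pair crosses at $s'=s$. There Eqs. (B1) and (B2) give $[A^{(j)}]_s=2i^{j+1}\alpha E\,A(s)$. Since $j$ is even, $i^{2j+2}=-1$, and so

$$
\int_0^te^{iE\tau}A\,ds'=-\frac{2\alpha}{E^j}A(s)+O(Q^{6j}k^{-2j-1}). \tag{B10}
$$

### 4. Summation over the background

The errors in Eq. (B10) are summable, because $\sum_n(3tB)^nQ^{6j}/n!\le CK^{6j}$.

In the main term, undo the change of variables. At $s'=s$ we have $d=kG(t-s)+O(Q)$, so

$$
\phi\Big(\frac{x(t)+d}k\Big)=\phi(G(t-s))+O\Big(\frac{|x(t)|+Q}k\Big).
$$

The last error sums to $O(K/k)$.

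With $\phi$ replaced by this constant, all terms with $n\ge1$ cancel in pairs. To see this, reverse $\sigma_a$ for the latest slow vertex. Its weight changes sign. The phase $\vartheta$ is unchanged, because the only vertices that can be later are the two fast ones, which have equal times and opposite wave numbers. The term $n=0$ equals $\phi(G(t-s))$, since $\int W_0=1$.

The pair with $k\to-k$ gives the same result because $\phi$ is even. Finally, $\phi(G(t-s))$ vanishes for $s\in[0,t]$ outside the interval in Eq. (B5). Multiplying by $2\cdot\epsilon^2/4$ and integrating over $s$ gives Eq. (12). ∎

## Appendix C: Derivation of the Long-Time Limit

The function $\operatorname{Re}\widehat\mu$ is bounded and harmonic on the right half-plane, with positive boundary values. Hence $\operatorname{Re}(\lambda+\widehat\mu+\omega_0^2/\lambda)>0$ for $\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$. Also $\widehat G(0)=\omega_0^{-2}$. All poles of $\widehat G$ therefore have negative real part, so $G$, its derivatives, and $\chi$ decay exponentially.

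### 1. A bound uniform in time

We use the tree estimate of Refs. [11,12]. Write $\phi(y)=\int\tilde\phi(\theta)e^{i\theta y}d\theta$, and order the variables $r_a=t-s_a$ increasingly. Summing Eq. (5) over $\sigma_a$ produces the factor $2\sin(k_ay_a/2)$, where

$$
y_a=\frac\theta kG(r_a)+\sum_{b<a}k_bG(r_a-r_b).
$$

Its modulus is at most

$$
\min(2,|\theta G(r_a)|)+k^2\sum_{b<a}|G(r_a-r_b)|. \tag{C1}
$$

Expanding the product of these bounds gives a sum over rooted forests. After integration, each root and each edge have weights at most

$$
\mathsf a=\epsilon\int_0^\infty\min(2,|\theta G|)\,dr\le C\epsilon\ln(2+|\theta|),\qquad\mathsf b=\epsilon k^2\int_0^\infty|G|\,dr,
$$

respectively. By Cayley's formula, the labeled rooted forests on $n$ vertices have total weight $\mathsf a(\mathsf a+n\mathsf b)^{n-1}$. Symmetrizing the ordered integral therefore bounds order $n$ by $\|W_0\|_1$ times

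$$
\frac{\mathsf a(\mathsf a+n\mathsf b)^{n-1}}{n!}\le(e\mathsf b)^ne^{\mathsf a/\mathsf b}\le(e\mathsf b)^n(2+|\theta|), \tag{C2}
$$

where the last inequality holds for large $k$.

For large $k$ this bound is summable in $n$ and integrable against $|\tilde\phi|$, uniformly in $t$. Dominated convergence gives the limit $t\to\infty$. In that limit $x$ becomes the stationary Gaussian process with spectrum $N|\widehat G|^2$, independently of $W_0$.

### 2. Evaluation of the limit

By Eq. (C2), orders $n\ge3$ contribute $O(\epsilon^3k^6)$. This is $o(\epsilon^2E^{-j})$ because $P>2j+6$.

In orders one and two, Eq. (C1) bounds the region $\max_ar_a>\ell$ by $Ck^2e^{-c\ell}$. We take $\ell=(\ln k)^2$, which makes this error smaller than every power of $1/k$.

On the remaining interval, of length $\ell$, we apply Appendix B to the stationary process with no slow vertices. Take $Z=\{0\}$, and call $r\in[\delta,1/\delta]$ inner. Choose $\delta$ so small that $\delta\sup|\dot G|\le\rho/4$ and $|G(r)|\le\rho/4$ at all other $r\ge0$. The inputs to Appendix B then hold uniformly in $\ell$:

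- The stationary spectrum is rational and $O(\omega^{-j-2})$. Its covariance is therefore $C^j$ and piecewise smooth, with bounded derivatives.
- Equation (B3) holds with $|s-s'|$ replaced by $\min(|s-s'|,1)$. On compact sets this follows from linear independence of the functions $e^{i\omega s}$ at distinct times and $\omega e^{i\omega s}$. At large separations it follows from the decay of correlations.
- We have $|\Psi_0'|\le Ck^2\min(|\tau|,1)$. Equation (B6) holds with the same replacement, and Eqs. (B7) and (B8) are unchanged.

The terms discarded by the support and variance bounds total $O(\ell^2e^{-ck^2})$. The last integral in Eq. (B9) gains a factor $\ell$, which gives a relative error $O(\ell/k)$. The crossing term is unchanged, and Eq. (14) follows. ∎
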